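\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathpazo,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{A Short Proof for the Waiter-Client Maximum Degree Game}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Waiter-Client Maximum Degree game with bias $q$, Waiter repeatedly offers $q+1$ free edges of $K_n$, and Client keeps one of them. Waiter wants the maximum degree of Client's graph to be large, and Client wants it to be small. Krivelevich and Trumer proved that for $q=1$ the outcome of perfect play is $\frac n2+\Theta(\sqrt{n\ln n})$. We give a one-page proof of this theorem. The same weight function serves both players, and no probability is needed. In a separate argument we find the constant in the error term: for every fixed $q$ the outcome is $\frac{n}{q+1}+(1+o(1))\frac{\sqrt{qn\ln n}}{q+1}$.
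\end{abstract}

\section{Introduction}\label{introduction_section}

In a positional game two players divide the elements of a board between them, with full information and without chance. The subject is surveyed in the monographs \cite{BeckBook,HKSS}. We consider \textbf{Waiter-Client} games, which go back to Beck \cite{BeckSecond}, who called the players Picker and Chooser. Our board is $E(K_n)$. A round of the game with \textit{bias} $q$ consists of Waiter selecting $q+1$ free edges, and Client choosing one of them for his graph. The other $q$ go to Waiter, and so do any edges left over at the end. The game is \textit{unbiased} if $q=1$.

Let $D(n,q)$ be the largest integer $D$ such that Waiter can force a vertex of degree at least $D$ in Client's graph. In the unbiased game Client gets half of the edges, and the problem is to decide how far $D(n,1)$ lies above $\frac n2$. In the \textbf{Maker-Breaker} version, where the players claim edges alternately, the corresponding surplus is $\Omega(\sqrt n)$ \cite{BeckDet} and $O(\sqrt{n\ln n})$ \cite{AKSS}. For the Waiter-Client version, Krivelevich and Trumer \cite[Theorems 1.1 and 1.2]{KT} proved that $D(n,1)=\frac n2+\Theta(\sqrt{n\ln n})$. Our purpose is to give a short proof of their result, in the following form.

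\begin{theorem}[Upper Bound]\label{upper}
For every $n\ge2$ we have $D(n,1)<\frac n2+\sqrt{\frac{n\ln n}{2}}$.
\end{theorem}

\begin{theorem}[Lower Bound]\label{lower}
For all sufficiently large $n$ we have $D(n,1)\ge\frac n2+\frac{\sqrt{n\ln n}}{9}$.
\end{theorem}

In \cite{KT} the first error term carries a factor $1+o(1)$, and the second has $500$ in place of $9$. Bounds of the same order are also attributed in \cite{Adamski} to Beck \cite[Theorems 18.3 and 18.4]{BeckBook}, with the lower bound stated for the board $K_{t,t}$. We know these two theorems through \cite{Adamski}, and have not been able to compare our argument with Beck's proofs.

Theorem \ref{upper} follows from the standard exponential weight method \cite{ES,Spencer,AKSS}, and we claim no novelty for it. The difficulty lies in Theorem \ref{lower}. The proof in \cite{KT} has Waiter simulate a deterministic ``Advantage Process'', in which vertices of equal standing are paired against each other. The process is analyzed through a random labelling, a symmetry argument, Azuma's inequality and a second moment computation. This yields a modest gain for a constant fraction of the vertices, so the process is then restarted $\Theta(\ln n)$ times on nested sets.

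We keep the pairing moves of \cite{KT}, as well as their final step, which turns a lead into a large degree. All of the analysis, and the restarting, is replaced by one observation. The total exponential weight of the paired vertices grows by a fixed factor, while the weights of the unpaired vertices are dominated by a geometric series. A single run of the process is therefore enough. Lower bounds based on splitting a weight almost evenly are familiar from on-line balancing games, see \cite{Spencer}.

The complete proof of Theorems \ref{upper} and \ref{lower} is in Section \ref{unbiased_section}. In Section \ref{biased_section}, which is not needed for that proof, we go further and determine the constant.

\begin{theorem}\label{sharp}
Fix an integer $q\ge1$ and let $p=\frac1{q+1}$. Then
\[D(n,q)=pn+(1+o(1))\sqrt{p(1-p)\,n\ln n}.\]
In particular, $D(n,1)=\frac n2+\left(\frac12+o(1)\right)\sqrt{n\ln n}$.
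\end{theorem}

This answers Questions 5.1 and 5.2 of \cite{KT}. The maximum degree of the random graph $G(n,p)$ is typically $pn+(1+o(1))\sqrt{2p(1-p)n\ln n}$, see \cite{Bollobas}. So the \textit{probabilistic intuition}, according to which perfect play should resemble random play, predicts the order of the error term correctly but overestimates it by a factor of $\sqrt2$.

\section{Preliminaries}\label{preliminaries_section}

An edge is \textit{free} if it has not been offered. We write $d_C(v)$ and $d_W(v)$ for the current degrees of $v$ in the graphs of Client and Waiter. As in \cite{KT}, the \textit{advantage} of $v$ is $A(v)=d_C(v)-d_W(v)$.

Section \ref{unbiased_section} uses only that $\cosh\lambda\le e^{\lambda^2/2}$, and that $\ln\cosh\lambda=(1+o(1))\lambda^2/2$ as $\lambda\to0$. In Subsection \ref{biased_lower} we also use two classical estimates.

\begin{theorem}[see, e.g., {\cite[Chapter VII]{Feller}}]\label{binomial}
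Fix $0<p<1$ and $c>0$, and let $X_s\sim\mathrm{Bin}(s,p)$. Then $\max_k\Pr(X_s=k)=O(1/\sqrt{s+1})$, and as $s\to\infty$,
\[\Pr\left(X_s\ge ps+c\sqrt{p(1-p)\,s\ln s}\right)=s^{-c^2/2+o(1)}.\]
\end{theorem}

\section{Unbiased Case}\label{unbiased_section}

Throughout this section $q=1$. We put
\[\lambda=\sqrt{\frac{2\ln n}{n}},\qquad w(v)=e^{\lambda A(v)},\]
and call $w(v)$ the \textit{weight} of $v$.

\subsection{Upper Bound}

\begin{proof}[Proof of Theorem \ref{upper}]
Consider the sum
\[\Psi=\sum_v \frac{w(v)}{(\cosh\lambda)^{d_C(v)+d_W(v)}},\]
which initially equals $n$. When two edges are offered, average the new value of each term over Client's two possible answers. If $v$ lies on exactly one of the edges, then $w(v)$ is multiplied by $e^{\lambda}$ or $e^{-\lambda}$ and the denominator by $\cosh\lambda$, so on average the term is unchanged. If $v$ lies on both edges or on neither, then $w(v)$ is unchanged and the term does not grow. Hence Client can always answer so that $\Psi$ does not increase.

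After his last move, every vertex satisfies $w(v)\le n(\cosh\lambda)^n\le ne^{\lambda^2n/2}=n^2$, that is, $A(v)\le\sqrt{2n\ln n}$. Therefore $d_C(v)\le\frac{n-1+A(v)}{2}<\frac n2+\sqrt{\frac{n\ln n}{2}}$.
\end{proof}

\subsection{Lower Bound}

\begin{lemma}\label{heavy}
For large $n$, Waiter can force a position in which some vertex has weight greater than $n^{1/3}$.
\end{lemma}

\begin{proof}
Split the vertices into $u_1,\dots,u_r$, where $r=\lfloor n/2\rfloor$, and a set $B$ of size $\lceil n/2\rceil$. Waiter plays $r$ phases. At the start of phase $j$ he forms as many disjoint pairs as possible of vertices of $B$ with equal advantage. For each pair $\{v,v'\}$ he then offers the edges $u_jv$ and $u_jv'$. These are free, since $u_j$ was not used in earlier phases.

Suppose that no weight ever exceeds $n^{1/3}$, and let $\Phi_j$ be the total weight of $B$ after phase $j$. In each pair one advantage rises by $1$ and the other falls by $1$. So, whatever Client does, a phase multiplies the total weight of the paired vertices by exactly $\cosh\lambda$. The unpaired vertices of $B$ keep their weights. Their advantages are distinct integers, so their total weight is at most
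\[L:=n^{1/3}\left(1+e^{-\lambda}+e^{-2\lambda}+\cdots\right)=O\left(n^{1/3}/\lambda\right)=o(n).\]
Consequently
\[\Phi_j-L\ \ge\ (\Phi_{j-1}-L)\cosh\lambda .\]
Since $\Phi_0\ge n/2$ and $r\lambda^2/2=(\frac12+o(1))\ln n$, we obtain
\[\Phi_r\ \ge\ \left(\frac n2-L\right)(\cosh\lambda)^r=n^{3/2-o(1)}.\]
This contradicts $\Phi_r\le n\cdot n^{1/3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
By Lemma \ref{heavy}, Waiter reaches a position with a vertex $v$ such that $A(v)>\frac{\ln n}{3\lambda}=\sqrt{n\ln n/18}$. He now offers the free edges at $v$ two at a time, until at most one is left. This preserves $A(v)$, and afterwards $d_C(v)+d_W(v)\ge n-2$. Thus, for large $n$,
\[d_C(v)\ \ge\ \frac{n-2+A(v)}{2}\ >\ \frac n2-1+\sqrt{\frac{n\ln n}{72}}\ >\ \frac n2+\frac{\sqrt{n\ln n}}{9}.\qedhere\]
\end{proof}

\section{Biased Case}\label{biased_section}

We turn to Theorem \ref{sharp}. Fix $q\ge1$, write $p=\frac1{q+1}$ and $\sigma=\sqrt{p(1-p)}$, and let $n$ be large.

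\subsection{Upper Bound}\label{biased_upper}

Client again uses exponential weights, but now he singles out the few vertices that become heavy. Among these he plays the greedy rule for the carpool problem of Fagin and Williams \cite{FW}. The error of that rule is known to be at most linear in the number of participants \cite{Ajtai,Coppersmith}, and Claim \ref{carpool} below adapts this fact to our setting.

Let $\mu=\frac1\sigma\sqrt{\frac{\ln n}{n}}$. Client maintains new weights $x(v)$, initially all equal to $1$, and a set of \textit{marked} vertices, initially empty. In each round he does the following.
\begin{enumerate}
\item He assigns \textit{owners} to the offered edges. An edge with no marked end is owned by both its ends. Any other edge is owned by exactly one marked end, chosen arbitrarily.
\item He divides each $x(v)$ by $(1+p\mu)^{j(v)}$, where $j(v)$ is the number of offered edges owned by $v$.
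\item The \textit{cost} of an offered edge is the total weight of its owners. He claims a cheapest edge, and multiplies the weight of each of its owners by $1+\mu$.
\item He marks every unmarked vertex whose weight is now at least $\sqrt n$, and halves its weight. Marks are permanent.
\end{enumerate}

\begin{claim}\label{few}
Steps 2 and 3 together do not increase the total weight, and at most $m:=2\sqrt n$ vertices are ever marked.
\end{claim}

\begin{proof}
Let $x$ denote the weights just before Step 3. The cheapest cost is at most the average cost, which is $p\sum_v j(v)x(v)$. So the total weight after Step 3 is at most
\[\sum_v x(v)\bigl(1+p\mu j(v)\bigr)\le\sum_v x(v)(1+p\mu)^{j(v)},\]
and the right-hand side is the total weight before Step 2. The total weight starts at $n$, and each marking lowers it by at least $\sqrt n/2$.
\end{proof}

Define the \textit{height} $h(v)$ by $x(v)=2\sqrt n\,(1+\mu)^{h(v)}$, and write $h(S)=\sum_{v\in S}h(v)$. An unmarked vertex starts every round with weight less than $\sqrt n$. Hence unmarked and newly marked vertices have negative height.

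\begin{claim}\label{carpool}
Let $f(s)=s(2m-s)$. After every step, $h(S)\le f(|S|)$ for every set $S$ of marked vertices.
\end{claim}

\begin{proof}
Consider the first violation, by a set $S$ of size $s\le m$. It is not caused by Step 2, which only lowers heights. Nor is it caused by Step 4, since $f$ is increasing on $[0,m]$ and newly marked vertices have negative height. So it occurs in Step 3, Client's edge is owned by a single vertex $u\in S$, and $h(S)$ rises by exactly $1$.

Just before this step we have $h(S)>f(s)-1$, and all the inequalities of the claim hold. At that moment, for every marked $v\notin S$,
\begin{align*}
h(u)&=h(S)-h(S\setminus\{u\})>f(s)-1-f(s-1)=2(m-s)\ge0,\\
h(v)&=h(S\cup\{v\})-h(S)<f(s+1)-f(s)+1=2(m-s).
\end{align*}
Thus $u$ is heavier than every marked vertex outside $S$. Also $x(u)>2\sqrt n$, which is more than the cost of any edge with two unmarked ends. Since Client's edge is a cheapest one, all $q+1$ offered edges are owned by vertices of $S$. But $(1+p\mu)^{q+1}\ge1+\mu$, so Step 2 of this round lowered $h(S)$ by at least $1$. Hence $h(S)$ is no larger after Step 3 than at the start of the round, a contradiction.
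\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{sharp}]
By Claim \ref{carpool}, applied to singletons, all heights stay below $2m$. Suppose that $v$ owns $a$ of Client's edges at the end of the game. Then
\[\tfrac12(1+\mu)^a(1+p\mu)^{-n}\le x(v)\le2\sqrt n\,(1+\mu)^{2m}.\]
An offered edge at $v$ which $v$ does not own leads to a marked vertex, so $d_C(v)\le a+m$. Using $\frac{\ln(1+p\mu)}{\ln(1+\mu)}=p+\frac{\sigma^2\mu}{2}+O(\mu^2)$, we get
\begin{align*}
d_C(v)&\le3m+\frac{n\ln(1+p\mu)+\ln(4\sqrt n)}{\ln(1+\mu)}\\
&=pn+\frac{\sigma^2\mu n}{2}+\frac{\ln n}{2\mu}+O(\sqrt n)=pn+\sigma\sqrt{n\ln n}+O(\sqrt n).\qedhere
\end{align*}
\end{proof}

If Client omits Step 4, the first part of Claim \ref{few} gives $(1+\mu)^{d_C(v)}\le n(1+p\mu)^n$ for any bias and any $\mu>0$. For $q=o(n/\ln n)$, the choice $\mu=\sqrt{\ln n/(pn)}$ yields $d_C(v)\le(1+o(1))pn$. As the average degree gives the reverse inequality, this also reproves the small bias result \cite[Theorem 1.5]{KT}.

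\subsection{Lower Bound}\label{biased_lower}

Waiter now sorts the vertices and offers them in consecutive blocks. For $q=1$ this is essentially the alternating strategy for liar games of Spencer and Winkler \cite{SW}. Cooper and Ellis \cite{CE} showed that over $r$ steps that strategy follows the binomial distribution with error $O(\sqrt r)$ on every interval. We prove directly the one-sided version that we need.

\begin{proof}[Proof of the lower bound in Theorem \ref{sharp}]
Fix $0<c<1$. Let $b$ be the least multiple of $q+1$ that is at least $n/\ln n$, and let $r=n-b$. Split the vertices into $u_1,\dots,u_r$ and a set $B$ of size $b$, and put $k=\lceil pr+c\sigma\sqrt{r\ln r}\rceil$. Waiter plays $r$ phases. When $s$ phases remain, let
\[\Phi_s=\sum_{v\in B}\Pr\bigl(d_C(v)+X_s\ge k\bigr),\qquad X_s\sim\mathrm{Bin}(s,p),\]
where the current degrees are treated as constants. By Theorem \ref{binomial}, $\Phi_r=n^{1-c^2/2+o(1)}$.

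Suppose that $s\ge1$ phases remain, and let $g(v)=\Pr(d_C(v)+X_{s-1}=k-1)$. Waiter lists $B$ in non-increasing order of $g$ and cuts the list into consecutive blocks of $q+1$ vertices. For each block he offers the edges joining it to $u_s$. Let $C\subseteq B$ be the set of vertices whose edges Client claims. The value of $g$ at the vertex chosen from a block is at least the average of $g$ over the next block. Therefore
\[\Phi_{s-1}-\Phi_s=\sum_{v\in C}g(v)-p\sum_{v\in B}g(v)\ \ge\ -\max_{v\in B}g(v)\ \ge\ -O(1/\sqrt s).\]
Summing over $s$ gives $\Phi_0\ge n^{1-c^2/2+o(1)}-O(\sqrt n)>0$.

Since $\Phi_0$ counts the vertices of $B$ with $d_C(v)\ge k$, there is such a vertex $v$. Its $b-1$ edges inside $B$ are still free. By offering them $q+1$ at a time, Waiter raises $d_C(v)$ to at least $k+pb-1\ge pn+(c-o(1))\sigma\sqrt{n\ln n}$. As $c<1$ was arbitrary, the proof is complete.
\end{proof}

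\section{Concluding remarks and open questions}

We have seen that one exponential weight gives both sides of the estimate $D(n,1)=\frac n2+\Theta(\sqrt{n\ln n})$. The two strategies of Section \ref{biased_section} also explain why the constant differs from that of the random graph. In $G(n,p)$ the maximum degree is the level at which about one vertex is expected to lie. In the game it is the level at which about $\sqrt n$ vertices are expected, because Client can keep so few vertices from rising more than a further $O(\sqrt n)$.

For growing bias we do not know the error term, and the range $q=\Theta(n/\ln n)$ singled out in \cite{KT} is not settled here.

\begin{question}
Let $q\to\infty$ with $q=o(n/\ln n)$. What is the asymptotic value of $D(n,q)-\frac n{q+1}$?
\end{question}

Our lower bounds rely on Waiter's power to decide which two edges are compared, so they do not address the older problem for alternating play.

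\begin{question}
In the unbiased Maker-Breaker game on $E(K_n)$, can Maker reach degree $\frac n2+c\sqrt{n\ln n}$ for some constant $c>0$?
\end{question}

\end{document}
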